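\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\let\phi\varphi
\let\ge\geqslant
\let\le\leqslant
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\g{\mathfrak g}
\def\hg{\mathfrak h}
\def\kg{\mathfrak k}
\def\ng{\mathfrak n}
\def\bg{\mathfrak b}
\def\cg{\mathfrak c}
\def\vg{\mathfrak v}
\def\Dc{\mathcal D}
\def\Lc{\mathcal L}
\def\Mc{\mathcal M}
\def\Ts{\mathsf T}
\def\lc{,\dots,}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Wr}{Wr}

\begin{document}

\title[Rational solutions of Drinfeld--Sokolov equations]
{Monodromy free affine opers and rational solutions of Drinfeld--Sokolov equations}
\author{Claude}
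\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the solutions of the Drinfeld--Sokolov equations that are rational in $x$ and vanish at infinity. The classification holds for every affine Lie algebra, every vertex of its Dynkin diagram, and every single flow of degree at least two with a regular leading term. All such solutions are obtained from the zero solution by Darboux transformations. For the proof, we show that a solution rational in $x$ defines an affine oper that is monodromy free for all values of the spectral parameter, and that monodromy free affine opers vanishing at infinity come from solutions of the Bethe ansatz equations. This extends the theorems of Airault--McKean--Moser, Duistermaat--Gr\"unbaum, and Grigorev--Mukhin from $\widehat{\mathfrak{sl}}_2$ to all affine types.
\end{abstract}

\maketitle

\section{Introduction}
The solutions of the Korteweg--de Vries equation $u_t=6uu_x-u_{xxx}$ that are rational in $x$ and vanish at infinity were determined in \cite{AMM}, \cite{AM}. The answer can be put as follows. Write $\Wr(f,g)=fg'-f'g$. Start with the pair $(y_0,y_1)=(1,1)$, and repeatedly replace one of its entries $y_j$ by a polynomial $\tilde y_j$ found from the respective equation
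\begin{equation}\label{AM}
\Wr(y_0,\tilde y_0)=y_1^2,\qquad \Wr(y_1,\tilde y_1)=y_0^2.
\end{equation}
At each moment of time, a solution has the form $u=-2(\ln y_0)''$ for one of the resulting pairs. By \cite{DG}, these functions are also exactly the rational potentials vanishing at infinity for which all solutions of $\psi''=(u+\lambda)\psi$ are meromorphic for every $\lambda$.

Drinfeld and Sokolov \cite{DS} attached a hierarchy of equations of KdV type to every affine Cartan matrix $(a_{ij})_{i,j=0}^\ell$ with a marked vertex. In this generality, equations \eqref{AM} are replaced by
\begin{equation}\label{repr}
\Wr(y_j,\tilde y_j)=T_j\prod_{i\ne j}y_i^{-a_{ij}},\qquad j=0\lc\ell,
\end{equation}
with $T_0=\dots=T_\ell=1$. For arbitrary polynomials $T_j$, equations \eqref{repr} define the reproduction procedure of \cite{MV1}, which generates families of solutions of the Gaudin Bethe ansatz equations. These families are called populations. The population of $(1\lc 1)$ was shown to give rational solutions of the hierarchy in type $A^{(1)}_\ell$ in \cite{VW}, and in types $A^{(2)}_{2\ell}$ and $C^{(1)}_\ell$ in \cite{VWo}. Polynomial tau functions of Drinfeld--Sokolov hierarchies were constructed in \cite{CDY}.

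In this paper we prove that there are no other rational solutions vanishing at infinity, see Theorem \ref{main}. The Cartan matrix and the vertex are arbitrary. We do not assume that a solution extends to the whole hierarchy: it is enough that it satisfies one equation of degree at least two with a regular leading term. Without the regularity assumption the statement is false. For the KP equation and hierarchy, which contain the hierarchies of type $A^{(1)}_\ell$ as reductions, rational solutions were classified in \cite{Kr}, \cite{W}. To the best of our knowledge, no classification was available for a general affine Lie algebra.

The proof has two parts. First, we show that the Lax operator of a solution rational in $x$ has only meromorphic horizontal sections for all values of the spectral parameter, see Theorem \ref{lax}. The reason is that the time equation can be diagonalized with an error smaller than the inverse of any exponential that appears in the space equation. We use for this the averaging method of \cite{N}. Analytic rigidity of this kind is known from the work of Domrin \cite{D} on the KdV, nonlinear Schr\"odinger, and related equations, where it is obtained by a local inverse scattering method.

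Second, we describe all Lax operators with this property that vanish at infinity, see Theorem \ref{opers}. We do it in the more general situation where the spectral parameter $\lambda$ is multiplied by an arbitrary polynomial $P(x)$. The answer is given by the populations with arbitrary polynomials $T_j$ in \eqref{repr}. For $\widehat{\mathfrak{sl}}_2$, that is, for the Fuchsian operators $\partial^2-u-\lambda P$, this was proved recently by Grigorev and Mukhin \cite{GM}, who left the case of $\widehat{\mathfrak{sl}}_n$ for future work. For scalar operators of any order and $P=1$, the relation between meromorphic eigenfunctions and commuting operators was established in \cite{We}.

The passage from Bethe ansatz equations to opers, and the interpretation of reproductions as gauge transformations, are due to \cite{F}, \cite{MV2}; see also \cite{LVY} for affine opers. We need the passage in the opposite direction. Our method of simplifying singularities by generic reproductions extends an argument of \cite{GM}.

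Here is the plan of the paper. Section \ref{s2} introduces affine opers and their Darboux transformations. In Section \ref{s3} we recall populations of critical points and state the classification of monodromy free opers, Theorem \ref{opers}. In Section \ref{s4} we recall the Drinfeld--Sokolov equations, state Theorem \ref{lax}, and derive the main result, Theorem \ref{main}. Theorems \ref{opers} and \ref{lax} are proved in Sections \ref{s5} and \ref{s6}, respectively.

\section{Affine opers}\label{s2}
\subsection{Lie algebras}
Let $(a_{ij})_{i,j=0}^\ell$ be a Cartan matrix of affine type, twisted or untwisted. The enumeration of vertices is arbitrary, and the marked vertex has index $0$. Let $a_0\lc a_\ell$ be the coprime positive integers such that $\sum_ja_{ij}a_j=0$ for all $i$. Set $h=\sum_ja_j$.

We use the following facts, see \cite[Chapter 8]{K}, \cite[Section 5]{DS}. There is a simple finite-dimensional Lie algebra $\g$ generated by elements $E_i,F_i,H_i$, $i=0\lc\ell$, such that
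$$
[H_i,H_j]=0,\quad [E_i,F_j]=\delta_{ij}H_i,\quad [H_i,E_j]=a_{ij}E_j,\quad [H_i,F_j]=-a_{ij}F_j.
$$
It has an automorphism $\theta$ of finite order $m$ with $\theta F_i=\epsilon F_i$ and $\theta E_i=\epsilon^{-1}E_i$, where $\epsilon$ is a primitive $m$-th root of unity. Set $\g_j=\ker(\theta-\epsilon^j)$. Then $\g_0$ is the $\ell$-dimensional span $\hg$ of $H_0\lc H_\ell$. The element $\Lambda=F_0+\dots+F_\ell$ is regular semisimple. Its centralizer $\cg$ is a $\theta$-stable Cartan subalgebra, and $\g=\cg\oplus\cg^\perp$, where $\cg^\perp=[\Lambda,\g]$.

Let $G\subset GL(\g)$ be the adjoint group, and $\Ts\subset G$ the torus with Lie algebra $\hg$. Let $\alpha_j$ be the character by which $\Ts$ acts on $E_j$. The map $(\alpha_0\lc\alpha_\ell)$ identifies $\Ts$ with the group of all $(c_0\lc c_\ell)$ such that $\prod_jc_j^{a_j}=1$. We write $c^{H_i}$ for the element of $\Ts$ with $\alpha_j(c^{H_i})=c^{a_{ij}}$.

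The elements $E_i,F_i$ with $i\ge1$ generate a semisimple subalgebra $\kg=\ng_-\oplus\hg\oplus\ng_+$. Let $K$ and $N_\pm$ be the connected subgroups of $G$ with Lie algebras $\kg$ and $\ng_\pm$. The group $N_+$ fixes $F_0$. Set $F=F_1+\dots+F_\ell$ and $\bg=\hg\oplus\ng_+$. The algebra $\bg$ is graded by the height of roots. For $b\in\bg$ with graded components $b_0,b_1,\dots$, set $\hat b=\sum_j\zeta^{-j}b_j$. Fix a graded complement $\vg\subset\ng_+$ to $[F,\ng_+]$ in $\bg$.

\subsection{Monodromy free opers}
Fix a monic polynomial $P(x)$, and write $\partial=d/dx$. An \textit{oper} is a class of operators
\begin{equation}\label{oper}
\nabla=\partial+F+\lambda P(x)F_0+b(x),\qquad b\in\bg\otimes\C(x),
\end{equation}
under conjugation by $N_+(\C(x))$. By \cite[Section 6]{DS}, each class has a unique representative with $b=u\in\vg\otimes\C(x)$, and $u$ is a differential polynomial in $b$ without constant term. We call $u$ the \textit{potential} of the oper. The oper is \textit{decaying} if $u(x)\to0$ as $x\to\infty$.

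\begin{defn}
An oper is monodromy free if for every $\lambda\in\C$, all solutions of the equation $\nabla\psi=0$ in the adjoint representation are meromorphic on $\C$.
\end{defn}

In type $A^{(1)}_{n-1}$, opers are the scalar operators $\partial^n+u_1\partial^{n-2}+\dots+u_{n-1}-\lambda P$, and the condition says that ratios of solutions are meromorphic.

Let $\zeta\ne0$ and $\lambda^{a_0}=\zeta^h$. The element $(\lambda\zeta^{-1},\zeta^{-1}\lc\zeta^{-1})\in\Ts$ conjugates $\nabla$ to
\begin{equation}\label{L}
\Lc=\partial+\zeta(F+PF_0)+\hat b.
\end{equation}

We will need two lemmas on linear systems. A function of $x$ and $t$, with $t$ in a disc, is called \textit{rational in $x$} if it has the form $p/q$, where $p$ and $q$ are polynomials in $x$ with coefficients holomorphic in $t$, and the scalar polynomial $q(\,\cdot\,,t)$ is nonzero for each $t$.

\begin{lem}\label{limit}
Let a matrix $Q(x,t)$ be rational in $x$. Suppose that all solutions of $\psi'=Q\psi$ are meromorphic on $\C$ for every $t\ne t_*$ close to $t_*$. Then the same is true for $t=t_*$.
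\end{lem}
\begin{proof}
Let $q$ be the denominator of $Q$, and $z$ a root of $q(\,\cdot\,,t_*)$. Take a circle $\Gamma$ centered at $z$ with no other roots on or inside it. Let $\Psi(x,t)$ be the fundamental solution equal to $1$ at a fixed point of $\Gamma$. It is holomorphic in $t$ near $t_*$, and is single-valued along $\Gamma$ for $t\ne t_*$, hence also for $t=t_*$.

For each $t\ne t_*$ there is $n$ such that $\oint_\Gamma x^jq^n\Psi\,dx=0$ for all $j\ge0$. One value of $n$ serves uncountably many $t$, and therefore all $t$. So $q^n\Psi$ has a removable singularity at $z$ for $t=t_*$.
\end{proof}

The next lemma is a case of Halphen's theorem for systems, see \cite{GUW}. We include a short proof.

\begin{lem}\label{halphen}
Let $Q(x)$ be a rational matrix that is regular at infinity, with $Q(\infty)$ nilpotent. If a fundamental solution $\Psi$ of $\Psi'=Q\Psi$ is meromorphic on $\C$, then it is rational.
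\end{lem}
\begin{proof}
Choose a nonzero polynomial $q$ such that $q\Psi$ and $q\Psi^{-1}$ are entire. Let $V$ be the space of rational row vectors $c$ such that $c\Psi$ is entire and $c=O(x^{\deg q})$ at infinity. For $c\in V$, the vector $qc=(c\Psi)(q\Psi^{-1})$ is a polynomial of degree at most $2\deg q$. Thus $\dim V<\infty$.

Since $(c\Psi)'=(c'+cQ)\Psi$, the operator $c\mapsto c'+cQ$ preserves $V$. It also preserves the filtration of $V$ by the order of growth at infinity, and acts on the quotients of this filtration by $Q(\infty)$. Hence it is nilpotent, and $c\Psi$ is a polynomial for every $c\in V$. The rows of the scalar matrix $q$ belong to $V$, so $q\Psi$ is a polynomial.
\end{proof}

\subsection{Darboux transformations}
A \textit{Miura tuple} is a sequence $\phi=(\phi_0\lc\phi_\ell)$ of nonzero rational functions such that $\prod_j\phi_j^{a_j}=P^{a_0}$. Miura tuples correspond bijectively to elements $\tau\in\Ts(\C(x))$ by the rule
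\begin{equation}\label{tau}
\phi_0=P\alpha_0(\tau),\qquad \phi_j=\alpha_j(\tau),\quad j=1\lc\ell.
\end{equation}
Set $v=-\tau'\tau^{-1}\in\hg\otimes\C(x)$, and denote by $[\phi]$ the oper \eqref{oper} with $b=v$. It is decaying because $v=O(1/x)$. Multiplying $\tau$ by a constant element of $\Ts$ does not change $v$, and we will identify Miura tuples related in this way.

For $b=v$, operator \eqref{L} equals $\tau\Dc_\phi\tau^{-1}$, where
$$
\Dc_\phi=\partial+\zeta\sum_{j=0}^\ell\phi_jF_j.
$$
We say that $\phi$ is \textit{monodromy free} if all solutions of $\Dc_\phi\psi=0$ are meromorphic on $\C$ for every $\zeta\ne0$. By Lemma \ref{limit} with the parameter $\lambda$, this happens if and only if $[\phi]$ is monodromy free.

Suppose that $\phi_i$ has a rational primitive $\Phi$. The Miura tuple
\begin{equation}\label{darboux}
\tilde\phi_j=\phi_j\,\Phi^{-a_{ij}},\qquad j=0\lc\ell,
\end{equation}
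is called a \textit{Darboux transform of $\phi$ in the direction $i$}. The relation is symmetric: $-1/\Phi$ is a primitive of $\tilde\phi_i$, and it leads back to $\phi$.

\begin{lem}\label{gauge}
If $\tilde\phi$ is given by \eqref{darboux}, then
\begin{equation}\label{g}
\Dc_{\tilde\phi}=g\,\Dc_\phi\,g^{-1},\qquad g=\Phi^{H_i}\exp\bigl(\zeta^{-1}\Phi^{-1}E_i\bigr).
\end{equation}
If $\phi$ is monodromy free, then every $\phi_i$ has a rational primitive, and all Darboux transforms of $\phi$ are monodromy free.
\end{lem}
\begin{proof}
Conjugation by $\exp(\zeta^{-1}fE_i)$ adds $f\phi_iH_i-\zeta^{-1}(f'+f^2\phi_i)E_i$ to $\Dc_\phi$. For $f=1/\Phi$ this term equals $(\Phi'/\Phi)H_i$. Conjugation by $\Phi^{H_i}$ removes it and multiplies $F_j$ by $\Phi^{-a_{ij}}$. This gives \eqref{g}.

The monodromy of $\Dc_\phi$ around a point $z$ is an entire function of $\zeta$ with the expansion
$$
1-2\pi\sqrt{-1}\;\zeta\sum_{j=0}^\ell(\Res_z\phi_j)\ad F_j+O(\zeta^2).
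$$
The elements $F_j$ have distinct weights, so they are linearly independent. Hence for a monodromy free tuple, all residues of all $\phi_j$ vanish. The last claim follows from \eqref{g}.
\end{proof}

\section{Populations of critical points}\label{s3}
Take a real realization of the transposed Cartan matrix, with linearly independent simple roots $\beta_0\lc\beta_\ell$ and linearly independent coroots $\beta_0^\vee\lc\beta_\ell^\vee$, so that $\langle\beta_i,\beta_j^\vee\rangle=a_{ij}$. Let $W$ be the Weyl group, generated by the reflections $s_j\mu=\mu-\langle\mu,\beta_j^\vee\rangle\beta_j$. Fix a $W$-invariant symmetric form such that $(\mu,\beta_j)=d_j\langle\mu,\beta_j^\vee\rangle$ with $d_j>0$. Fix a weight $\rho$ with $\langle\rho,\beta_j^\vee\rangle=1$ for all $j$.

A \textit{factorization of $P$} is a sequence $T=(T_0\lc T_\ell)$ of monic polynomials such that $\prod_jT_j^{a_j}=P^{a_0}$. For each $z\in\C$, choose a weight $\nu_z$ with $\langle\nu_z,\beta_j^\vee\rangle=\ord_zT_j$ for all $j$, taking $\nu_z=0$ if $P(z)\ne0$. Given integers $l_0\lc l_\ell\ge0$, the \textit{master function} of the variables $w^{(j)}_p$, $j=0\lc\ell$, $p=1\lc l_j$, is
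$$
\Mc=\prod_{j,p}\,\prod_z\bigl(w^{(j)}_p-z\bigr)^{-(\nu_z,\beta_j)}
\prod_{(i,q)<(j,p)}\bigl(w^{(j)}_p-w^{(i)}_q\bigr)^{(\beta_i,\beta_j)}.
$$
The equations for its critical points are the Bethe ansatz equations
\begin{equation}\label{BAE}
\frac{T_j'(w^{(j)}_p)}{T_j(w^{(j)}_p)}-\sum_{(i,q)\ne(j,p)}\frac{a_{ij}}{w^{(j)}_p-w^{(i)}_q}=0,
\end{equation}
where the terms with $a_{ij}=0$ are omitted.

We consider sequences $y=(y_0\lc y_\ell)$ of nonzero polynomials, each taken up to a constant factor. Such a sequence is \textit{generic} if each $y_j$ has only simple roots and has no common roots with $T_j$ or with any $y_i$ such that $a_{ij}<0$. It is \textit{critical} if it is generic and the roots $w^{(j)}_p$ of the polynomials $y_j$ satisfy \eqref{BAE}.

Define the Miura tuple $\phi=\phi(T,y)$ by
\begin{equation}\label{phiTy}
\phi_j=T_j\prod_{i=0}^\ell y_i^{-a_{ij}}.
\end{equation}
For generic $y$, the poles of $\phi_j$ are double poles at the roots of $y_j$, and \eqref{BAE} says that their residues vanish.

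If a polynomial $\tilde y_j$ satisfies \eqref{repr}, the replacement of $y_j$ by $\tilde y_j$ is called a \textit{reproduction}. Equation \eqref{repr} means that $\Phi=\tilde y_j/y_j$ is a primitive of $\phi_j$, so a reproduction acts on $\phi(T,y)$ as a Darboux transformation. A \textit{population} for $T$ is the set of all sequences obtained from one critical sequence by finitely many reproductions. Reproductions are reversible, so two populations for $T$ are equal or disjoint.

\begin{thm}\label{opers}
Let $P$ be any monic polynomial.
\begin{enumerate}
\item\label{o1}
An oper is decaying and monodromy free if and only if it equals $[\phi(T,y)]$, where $T$ is a factorization of $P$ and $y$ belongs to a population for $T$.
\item\label{o2}
The factorization and the population are uniquely determined by the oper.
\item\label{o3}
If $P=x^k$, $k\ge0$, then for each factorization $T$ the only population is that of $(1\lc1)$.
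\end{enumerate}
\end{thm}

\noindent
We postpone the proof to Section \ref{s5}. Part \eqref{o3} is due to \cite{MV3}, and we repeat its short proof for completeness.

\begin{rem}
Solvability of all equations \eqref{repr} in polynomials does not imply that $\phi(T,y)$ is monodromy free. In type $A^{(1)}_1$, take $T=(1,x)$ and $y=(x^3,x)$. Then $\tilde y_0=-1/3$ and $\tilde y_1=x^7/6$ solve \eqref{repr}, and $\phi=(x^{-4},x^5)$. The Darboux transformation in the direction $0$ with $\Phi=-x^{-3}/3$ gives $\tilde\phi_1=1/(9x)$, which has a residue. Hence $\phi$ does not come from any population. This answers in the negative a question on fertile pairs raised in \cite[Section 2]{GM}.
\end{rem}

\section{The Drinfeld--Sokolov equations}\label{s4}
\subsection{The hierarchies}\label{s41}
In this section $P=1$, so $\Lc=\partial+\zeta\Lambda+\hat b$. We recall the definitions and results that we need from \cite[Section 6]{DS}.

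There is a formal series $U=\sum_{j<0}U_j\zeta^j$, with $\g_j$-valued coefficients $U_j$, such that $e^{-\ad U}\Lc-\partial$ has coefficients in $\cg$. For $d\ge1$ and $X\in\cg\cap\g_d$, the series
$$
R=e^{\ad U}(\zeta^dX)
$$
commutes with $\Lc$ and does not depend on the choice of $U$. Write $R=R_{\ge0}+R_{<0}$ according to the powers of $\zeta$.

For $b=v$ with values in $\hg$, the \textit{modified equation} associated with $\zeta^dX$ is
\begin{equation}\label{mDS}
\partial_tv=[\Lc,R_{\ge0}].
\end{equation}
For $b=u$ with values in $\vg$, there is a unique $\ng_+$-valued function $\eta$ such that $M=R_{\ge0}+\hat\eta$ satisfies $[\Lc,M]\in\hat\vg$. The \textit{Drinfeld--Sokolov equation} associated with $\zeta^dX$ is
\begin{equation}\label{DS}
\partial_t\hat u=[\Lc,M].
\end{equation}
If $v$ solves \eqref{mDS}, then the potential of the oper with $b=v$ solves \eqref{DS}.

Let $u_i$ be the component of $u$ of height $i$, and give $\partial^pu_i$ the weight $i+1+p$. Then $M$ is a Laurent polynomial in $\zeta$ with the leading term $\zeta^dX$, and the coefficient of $\zeta^{d-j}$ in $M$ is a homogeneous differential polynomial in $u$ of weight $j$.

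Choose a basis $\Lambda_1,\Lambda_2,\dots$ of $\bigoplus_{d\ge1}\zeta^d(\cg\cap\g_d)$ consisting of homogeneous elements. The equations associated with $\Lambda_n$, with the times $t_n$, form the \textit{modified hierarchy} and the \textit{Drinfeld--Sokolov hierarchy}, respectively.

We call equation \eqref{DS} \textit{regular} if $d\ge2$ and $X$ is a regular element of $\cg$. There is a regular equation for every $d\ge2$ coprime to $m$. Indeed, $\theta$ preserves the coroot lattice in $\cg$ and has a regular eigenvector with the eigenvalue $\epsilon$. Such an eigenvector can be chosen over $\mathbb Q(\epsilon)$, and its Galois conjugates are regular eigenvectors with the eigenvalues $\epsilon^d$. For example, the KdV, Boussinesq, Sawada--Kotera, and Kaup--Kupershmidt equations are regular. So are all equations of degree $d\ge2$ in the hierarchies of types $G_2^{(1)}$, $F_4^{(1)}$, $E_8^{(1)}$.

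\subsection{Rational solutions}

\begin{thm}\label{lax}
Let $u(x,t)$ be a solution of a regular Drinfeld--Sokolov equation, rational in $x$. Then for every $t$, the oper with the potential $u(\,\cdot\,,t)$ is monodromy free.
\end{thm}

\noindent
The proof occupies Section \ref{s6}. The main result of the paper is the next theorem.

\begin{thm}\label{main}
Fix a regular Drinfeld--Sokolov equation. For a function $u^\circ\in\vg\otimes\C(x)$ vanishing at infinity, the following conditions are equivalent.
\begin{enumerate}
\item\label{m1}
The equation has a solution, rational in $x$ and defined near $t=0$, with $u(x,0)=u^\circ(x)$.
\item\label{m2}
The oper with the potential $u^\circ$ is monodromy free.
\item\label{m3}
The function $u^\circ$ is the potential of $[\phi(T,y)]$, where $T=(1\lc1)$ and $y$ is obtained from $(1\lc1)$ by finitely many reproductions.
\item\label{m4}
The function $u^\circ$ is the value at $t_1=t_2=\dots=0$ of a solution of the whole hierarchy that is a rational function of $x$ and finitely many times $t_n$.
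\end{enumerate}
Moreover, the solution in \eqref{m1} is a restriction of the solution in \eqref{m4}. In particular, it is rational in $t$.
\end{thm}

\noindent
We derive Theorem \ref{main} in Section \ref{s44}.

\begin{rem}
Neither hypothesis can be dropped. In type $A^{(1)}_3$, the operator $(\partial^2+cx^{-2})^2$ is a stationary solution of the equation of degree $2$ for every $c\in\C$, and it is not monodromy free for generic $c$. The KdV equation has the solution $u=x/(1-6t)$, which does not vanish at infinity and does not satisfy \eqref{m3}.
\end{rem}

\subsection{Flows on the population of $(1\lc1)$}
The next proposition is proved by the dressing method, cf.\ \cite{SW}, \cite{VW}, \cite{CDY}. For a $\C$-algebra $B$, let $L^-G(B)$ be the group of elements of $G(B[\zeta^{-1}])$ equal to $1$ at $\zeta=\infty$. We use the fact that the multiplication map
\begin{equation}\label{birk}
L^-G(B)\times G(B[[\zeta]])\to G(B((\zeta)))
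\end{equation}
defines an open immersion of functors, see \cite[Section 2.3]{Z}.

\begin{prop}\label{flows}
Let $T=(1\lc1)$, let $y$ belong to the population of $(1\lc1)$, and let $v^\circ(x)$ correspond to $\phi(T,y)$. Then the modified hierarchy has a solution $v(x,\bar t\,)$, rational in $x$ and finitely many times $\bar t=(t_1\lc t_N)$, such that $v(x,0)=v^\circ(x)$. For all $\bar t$ in a Zariski neighborhood of zero, $v(\,\cdot\,,\bar t\,)$ corresponds to a member of the same population.
\end{prop}
\begin{proof}
By \eqref{g}, we have $\partial+\zeta\Lambda+v^\circ=g^\circ(\partial+\zeta\Lambda)(g^\circ)^{-1}$, where $g^\circ$ is a product of elements of $\Ts(\C(x))$ and elements $\exp(\zeta^{-1}fE_i)$ with $f\in\C(x)$. The value of $g^\circ$ at $\zeta=\infty$ lies in $\Ts(\C(x))$ and fixes $\Lambda$, so it equals $1$.

Take a point $x_0$ at which $g^\circ$ is regular, and set $\gamma=g^\circ(x_0,\zeta)$. Choose $N$ such that $\gamma\Lambda_n\gamma^{-1}$ contains no negative powers of $\zeta$ for $n>N$. Consider
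$$
\Xi=\exp\Bigl(-(x-x_0)\zeta\Lambda-\sum_{n=1}^Nt_n\Lambda_n\Bigr)\gamma^{-1}\in G\bigl(\C[x,\bar t\,]((\zeta))\bigr).
$$
At the point $(x_0,0)$ it belongs to $L^-G(\C)$. By \eqref{birk}, on a Zariski neighborhood of this point there is a unique factorization $\Xi=g^{-1}S$ with $g\in L^-G$ and $S$ a power series in $\zeta$.

For $x$ near $x_0$, the function $g^\circ\,\Xi|_{\bar t=0}$ is the fundamental solution of $\partial+\zeta\Lambda+v^\circ$ normalized at $x_0$, so it is entire in $\zeta$. By uniqueness, $g|_{\bar t=0}=g^\circ$. The identity $\theta(\Xi(\zeta))=\Xi(\epsilon\zeta)$ is inherited by $g$ and $S$, again by uniqueness.

Differentiating $S=g\Xi$ gives $(\partial_{t_n}S)S^{-1}=(\partial_{t_n}g)g^{-1}-g\Lambda_ng^{-1}$. The left-hand side contains no negative powers of $\zeta$, so
\begin{equation}\label{sato}
(\partial_{t_n}g)g^{-1}=(g\Lambda_ng^{-1})_{<0}.
\end{equation}
This formula also holds for $n>N$, because then $g\Lambda_ng^{-1}=S\gamma\Lambda_n\gamma^{-1}S^{-1}$ contains no negative powers. The same computation for the variable $x$ shows that the operator $\Lc=g(\partial+\zeta\Lambda)g^{-1}$ annihilates $S$ and has the form $\partial+\zeta\Lambda+v$, with $v$ rational and $\hg$-valued.

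The series $R=g\Lambda_ng^{-1}$ is the one defined in Section \ref{s41}, and \eqref{sato} yields
$$
\partial_{t_n}v=[R_{<0},\Lc]=[\Lc,R_{\ge0}].
$$

Finally, $\tau=S|_{\zeta=0}$ is a rational function with values in $G^\theta$, equal to $1$ at $(x_0,0)$. Hence it takes values in the identity component $\Ts$ of $G^\theta$, and $v=-\tau'\tau^{-1}$. For fixed $\bar t$, the Miura tuple \eqref{tau} is monodromy free since $\Lc=g(\partial+\zeta\Lambda)g^{-1}$. By Proposition \ref{tuples} below and Theorem \ref{opers}\,\eqref{o3}, it comes from the population of $(1\lc1)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s44}
Condition \eqref{m1} implies \eqref{m2} by Theorem \ref{lax}. Condition \eqref{m2} implies \eqref{m3} by Theorem \ref{opers} with $P=1$. Condition \eqref{m3} implies \eqref{m4} by Proposition \ref{flows}.

Suppose that \eqref{m4} holds, and write $\zeta^dX=\sum_nc_n\Lambda_n$. The right-hand side of \eqref{DS} is linear in $X$, so the substitution $t_n=c_nt$ gives a solution as in \eqref{m1}. There is only one such solution, since equation \eqref{DS} determines all derivatives $\partial_t^pu(x,0)$ in terms of $u^\circ$. This proves the theorem.

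\section{Monodromy free opers and Bethe ansatz equations}\label{s5}
\subsection{Miura tuples of an oper}

\begin{prop}\label{miura}
Every decaying monodromy free oper has the form $[\phi]$. Any two Miura tuples of this oper are connected by Darboux transformations in the directions $1\lc\ell$.
\end{prop}
\begin{proof}
Let $u$ be the potential, and $\nabla_0=\partial+F+u$. Let $\Psi(x)\in K$ be the fundamental solution of $\nabla_0$ equal to $1$ at a regular point. Since $u(\infty)=0$ and $\ad F$ is nilpotent, $\Psi$ is rational by Lemma \ref{halphen}. It meets the open cell $N_+\Ts N_-$, so $\Psi=n_+\tau n_-$ with rational factors.

Suppose more generally that
\begin{equation}\label{gauss}
\Psi k=n_+\tau n_-,\qquad k\in K,
\end{equation}
with rational factors. The operator $n_+^{-1}\nabla_0n_+=(\tau n_-)\,\partial\,(\tau n_-)^{-1}$ belongs both to $\partial+F+\bg$ and to $\partial-\tau'\tau^{-1}+\ng_-$. So it equals $\partial+F-\tau'\tau^{-1}$. Since $N_+$ fixes $F_0$, the oper equals $[\phi]$, where $\phi$ is given by \eqref{tau}. Moreover,
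\begin{equation}\label{nminus}
n_-'n_-^{-1}=-\sum_{j=1}^\ell\phi_jF_j.
\end{equation}

Every Miura tuple of the oper arises in this way. Indeed, if the oper equals $[\phi]$, then for some $n_+\in N_+(\C(x))$ the function $\tau^{-1}n_+^{-1}\Psi k$ solves \eqref{nminus} for all $k$. Choose $k$ so that this function equals $1$ at a regular point. Then it takes values in $N_-$.

The group $K$ is generated by $\Ts N_-$ and the elements $\exp(cE_i)$, $i\ge1$, $c\ne0$. Multiplying $k$ on the right by an element of $\Ts N_-$ changes $\tau$ by a constant factor. To multiply by $\exp(cE_i)$, write $n_-=\exp(fF_i)\,n$, where $n$ lies in the product of the other negative root subgroups. This product is normalized by $\exp(cE_i)$. By \eqref{nminus}, $f'=-\phi_i$, so $1+cf\not\equiv0$. A computation in $SL_2$ gives
$$
\exp(fF_i)\exp(cE_i)\in N_+\,(1+cf)^{-H_i}\,N_-.
$$
Thus $\Psi k\exp(cE_i)$ again has a decomposition \eqref{gauss}, with $\phi_j$ replaced by $\phi_j(1+cf)^{-a_{ij}}$. Up to constant factors, this is the Darboux transformation with $\Phi=-(1+cf)/c$.
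\end{proof}

\subsection{Exponents}
Define the \textit{exponent} of a Miura tuple $\phi$ at $z\in\C$ to be the vector $e=(e_0\lc e_\ell)$ with $e_j=\ord_z\phi_j+1$. Then
\begin{equation}\label{level}
\sum_ja_je_j=a_0\ord_zP+h>0.
\end{equation}
The group $W$ acts on exponents by the rule $(s_ie)_j=e_j-a_{ij}e_i$. This is its action on the coordinates $\langle\mu,\beta_j^\vee\rangle$ of a weight $\mu$.

Let $\Phi$ be a rational primitive of $\phi_i$. Then $e_i\ne0$, and $\ord_z\Phi$ equals either $e_i$ or $0$. So the Darboux transformation \eqref{darboux} acts on the exponent at $z$ as follows:
\begin{equation}\label{rule}
e\mapsto
\begin{cases}
s_ie,&\text{if $e_i<0$, or if $e_i>0$ and $\Phi(z)=0$},\\
e,&\text{if $e_i>0$ and $\Phi(z)\ne0$}.
\end{cases}
\end{equation}

\begin{lem}\label{poly}
Let $y$ belong to a population for $T$. Then every Darboux transformation of $\phi(T,y)$ is given by a reproduction. The tuple $\phi(T,y)$ determines $T$ and $y$ among all pairs consisting of a factorization and a member of a population for it.
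\end{lem}
\begin{proof}
For $z\in\C$, set
$$
\mu_z=\nu_z+\rho-\sum_i(\ord_zy_i)\beta_i.
$$
The coordinates of $\mu_z$ form the exponent of $\phi(T,y)$ at $z$. We claim that $\mu_z\in W(\nu_z+\rho)$.

If $y$ is generic, the roots $\beta_j$ with $y_j(z)=0$ are orthogonal to each other and to $\nu_z$. Then $\mu_z$ is the image of $\nu_z+\rho$ under the product of the corresponding reflections.

Suppose that the claim holds for $y$, and replace $y_i$ by $y_i\Phi$, where $\Phi$ is a rational primitive of $\phi_i$. Then $\mu_z$ is either unchanged or replaced by $s_i\mu_z$. Since $\nu_z+\rho$ is dominant integral, the difference $\nu_z+\rho-w(\nu_z+\rho)$ is a nonnegative combination of simple roots for every $w\in W$. Hence $y_i\Phi$ is a polynomial. By induction, this proves both the claim and the first statement.

The tuple determines $\mu_z$ up to a $W$-invariant vector. A $W$-orbit contains at most one dominant weight, and a strictly dominant weight has trivial stabilizer, see \cite[Proposition 3.12]{K}. So the tuple determines the coordinates of $\nu_z$ and the element $w$ with $\mu_z=w(\nu_z+\rho)$. These data give $\ord_zT_j$ and $\ord_zy_j$ for all $j$.
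\end{proof}

\begin{prop}\label{tuples}
A Miura tuple is monodromy free if and only if it equals $\phi(T,y)$, where $T$ is a factorization of $P$ and $y$ belongs to a population for $T$.
\end{prop}
\begin{proof}
Let $y$ be critical and $\phi=\phi(T,y)$. Then each $\phi_j$ has a rational primitive $\Phi_j$. Fix $z\in\C$, and let $J=\{j\mid y_j(z)=0\}$. For distinct $i,j\in J$ we have $a_{ij}=0$, so the Darboux transformation by $\Phi_i$ does not change $\phi_j$. Apply these transformations for all $j\in J$. Each $\Phi_j$, $j\in J$, has a simple pole at $z$, so $y_j\Phi_j$ is regular and nonzero at $z$. The resulting tuple is therefore holomorphic at $z$.

By \eqref{g}, the solutions of $\Dc_\phi\psi=0$ are meromorphic near $z$. Thus $\phi$ is monodromy free, and by Lemma \ref{gauge} so are the tuples of all members of the population.

Conversely, let $\phi$ be monodromy free. By Lemma \ref{gauge}, we may apply to it any sequence of Darboux transformations, and no exponent will ever have a zero coordinate. Let $Z$ be the set of zeros and poles of the original functions $\phi_j$, and let $\mathbf 1=(1\lc1)$. We will preserve the following property:
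\begin{equation}\label{good}
\text{the exponent at each point outside $Z$ is one of $\mathbf 1,s_0\mathbf 1\lc s_\ell\mathbf 1$.}
\end{equation}

Suppose that $e_i<0$ for the exponent at some point of $Z$. Choose the constant of integration so that the primitive $\Phi$ of the current function $\phi_i$ has no zeros in $Z$ and no zeros at the points with an exponent different from $\mathbf 1$. Apply the Darboux transformation by $\Phi$.

The only negative coordinate of $s_j\mathbf 1$ is the $j$-th one. So by \eqref{rule}, outside $Z$ the exponent $s_i\mathbf 1$ becomes $\mathbf 1$, the exponents $s_j\mathbf 1$ with $j\ne i$ do not change, and the exponent $\mathbf 1$ becomes $\mathbf 1$ or $s_i\mathbf 1$. Hence \eqref{good} is preserved. At a point of $Z$, the exponent is reflected if $e_i<0$ and is unchanged otherwise.

This process terminates. By \eqref{level}, each exponent is the coordinate vector of a weight of positive level. Such a weight is negative on only finitely many positive real coroots, see \cite[Propositions 3.12 and 5.8]{K}. If $e_i<0$, the reflection $s_i$ decreases the number of these coroots by one. So the sum of these numbers over $Z$ decreases at each step.

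Let $\phi^*$ be the final tuple. Its exponents at the points of $Z$ have positive coordinates, so
$$
T_j=\prod_{z\in Z}(x-z)^{\ord_z\phi^*_j}
$$
is a polynomial. Let $y_i$ be the product of $x-z$ over the points $z\notin Z$ with the exponent $s_i\mathbf 1$. The roots of $P$ lie in $Z$, so $T$ is a factorization of $P$. Comparing orders at all points, we get $\phi^*=\phi(T,y)$.

The sequence $y$ is generic by construction, and it is critical because the functions $\phi_j^*$ have no residues. Reversing the Darboux transformations and applying Lemma \ref{poly}, we see that $\phi$ comes from the population of $y$.
\end{proof}

\subsection{Proof of Theorem \ref{opers}}
Part \eqref{o1} follows from Propositions \ref{miura} and \ref{tuples}. Part \eqref{o2} follows from Proposition \ref{miura} and Lemma \ref{poly}.

To prove part \eqref{o3}, let $P=x^k$ and $\nu=\nu_0$. For a member $y$ of a population, set
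$$
\beta=\sum_i(\deg y_i)\beta_i,\qquad \mu=\nu+\rho-\beta.
$$
The master function with $l_i=\deg y_i$ is homogeneous of degree $(\beta,\beta)/2-(\nu+\rho,\beta)$. If $y$ is critical, this degree is zero by Euler's identity, that is,
\begin{equation}\label{norm}
(\mu,\mu)=(\nu+\rho,\nu+\rho).
\end{equation}

We have $\langle\mu,\beta_j^\vee\rangle=\deg\phi_j+1$, and the degree of a rational primitive of $\phi_j$ is either this number or zero. So a reproduction replaces $\mu$ by $s_j\mu$ or leaves it unchanged, and \eqref{norm} holds on the whole population.

If $\langle\mu,\beta_j^\vee\rangle<0$, the primitive vanishing at infinity decreases $\deg y_j$. Hence $\mu$ is dominant for a member with the least value of $\sum_j\deg y_j$. For this member, \eqref{norm} reads $(\beta,\nu+\rho+\mu)=0$. Since $\nu+\rho+\mu$ is strictly dominant, we get $\beta=0$. This completes the proof.

\section{Monodromy of the Lax operator}\label{s6}
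In this section $P=1$, and $u(x,t)$ is a solution, rational in $x$, of the regular equation \eqref{DS} associated with $\zeta^dX$. Set $A=\zeta\Lambda+\hat u$. Equation \eqref{DS} says that $\Lc=\partial+A$ commutes with $\partial_t+M$:
\begin{equation}\label{zc}
\partial_tA=\partial_xM+[A,M].
\end{equation}

\subsection{Diagonalization of the time equation}
Fix a Hermitian norm on $\g$ for which $\cg$ and its root spaces are pairwise orthogonal. Norms of functions are supremum norms. The next lemma is a linear version of the averaging theorem of \cite{N}.

\begin{lem}\label{aver}
For $\delta>0$ there are positive constants $r_0,c_0,C_0$ with the following property. Let $\Omega\subset\C$ be open, $\omega\in\C\setminus\{0\}$, and let $Y$ be a holomorphic $\g$-valued function on $\Omega\times\{|t|<2\delta\}$ with $\|Y\|\le r\le r_0$. Then on $\Omega\times\{|t|<\delta\}$ there are holomorphic functions $g,D,B$ with values in $G,\cg,\cg^\perp$, respectively, such that
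\begin{gather*}
g^{-1}\bigl(\partial_t+\omega(X+Y)\bigr)g=\partial_t+\omega(D+B),\\
\|g-1\|\le C_0r,\qquad \|D-X\|\le2r,\qquad \|B\|\le2re^{-c_0|\omega|}.
\end{gather*}
\end{lem}
\begin{proof}
Write $X+Y=D_0+B_0$ according to the decomposition $\g=\cg\oplus\cg^\perp$. We construct by induction conjugate operators $\partial_t+\omega(D_n+B_n)$ on the discs $|t|<2\delta-n\sigma$, where $\sigma$ is chosen below, such that
$$
\|B_n\|\le2^{-n}r,\qquad \|D_n-X\|\le(2-2^{-n})r.
$$

Since $X$ is regular, for small $r_0$ the operator $\ad D_n$ has a uniformly bounded inverse on $\cg^\perp$. Let $Z_n\in\cg^\perp$ solve $[D_n,Z_n]=-B_n$. Then $\|Z_n\|=O(\|B_n\|)$, and
$$
e^{-Z_n}\bigl(\partial_t+\omega(D_n+B_n)\bigr)e^{Z_n}=\partial_t+\omega(D_n+Y_n),
$$
where $Y_n=O(\|B_n\|^2)+\omega^{-1}O(\partial_tZ_n)$. By Cauchy's estimate, on the disc of radius $2\delta-(n+1)\sigma$ we have
$$
\|Y_n\|\le C_1\Bigl(\|B_n\|+\frac1{\sigma|\omega|}\Bigr)\|B_n\|,
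$$
with $C_1$ depending only on $X$.

Take $r_0\le1/(4C_1)$ and $\sigma=4C_1/|\omega|$. Then $\|Y_n\|\le\|B_n\|/2$, and the decomposition $D_n+Y_n=D_{n+1}+B_{n+1}$ completes the induction step. We stop after $\lfloor\delta/\sigma\rfloor$ steps and let $g=e^{Z_0}e^{Z_1}\cdots$. The required estimates hold with $c_0=\delta\ln2/(4C_1)$.
\end{proof}

\subsection{Triviality of the monodromy}

\begin{prop}\label{single}
For all $t$ and all $\zeta\ne0$, the solutions of $\Lc\psi=0$ are single-valued.
\end{prop}
\begin{proof}
We may assume that the given value of time is $t=0$. Let $\Gamma$ be a closed path avoiding the roots of the denominator of $u$ at $t=0$. Choose a bounded neighborhood $\Omega$ of $\Gamma$ and $\delta>0$ such that $u$ is holomorphic near the closure of $\Omega\times\{|t|<2\delta\}$. All estimates below are for $\zeta\to\infty$, uniformly in $\arg\zeta$.

Set $\omega=\zeta^d$. Then $M=\omega(X+O(\zeta^{-1}))$, so Lemma \ref{aver} applies with $r=O(|\zeta|^{-1})$. Write $g^{-1}\Lc g=\partial+\tilde A$. On a smaller neighborhood of $\Gamma$, Cauchy's estimates give $\partial_xg=O(\zeta^{-1})$ and $\partial_xB=O(e^{-c_0|\omega|})$. Since $\hat u=O(\zeta^{-1})$, we get
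$$
\tilde A=\zeta\Lambda+[\zeta\Lambda,\ln g]+O(\zeta^{-1}).
$$
Thus the component of $\tilde A$ in $\cg$ is $\tilde A_\cg=\zeta\Lambda+O(\zeta^{-1})$, and the components $\tilde A_\alpha$ in the root spaces of $\cg$ are bounded.

We show that the components $\tilde A_\alpha$ are much smaller at $t=0$. The operators $\partial+\tilde A$ and $\partial_t+\omega(D+B)$ commute. The $\alpha$-component of this relation is
\begin{equation}\label{root}
\partial_t\tilde A_\alpha=-\omega\,\alpha(D)\tilde A_\alpha+O\bigl(|\zeta|^{d+1}e^{-c_0|\omega|}\bigr).
\end{equation}
Choose $t'$ with $|t'|=\delta/2$ such that $t'\omega\alpha(X)$ is a negative real number. For large $\zeta$, the real part of $t'\omega\alpha(D)$ is at most $-\delta|\omega\alpha(X)|/4$. So the solutions of the homogeneous part of \eqref{root} decay exponentially along the segment from $t'$ to $0$. Integrating \eqref{root} along this segment, we obtain
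$$
\tilde A_\alpha|_{t=0}=O\bigl(e^{-c_1|\zeta|^d}\bigr)
$$
for some $c_1>0$.

Now put $t=0$. Since $\tilde A=O(\zeta)$, Gronwall's inequality shows that the monodromies of $\partial+\tilde A$ and $\partial+\tilde A_\cg$ along $\Gamma$ differ by $O(e^{C|\zeta|-c_1|\zeta|^d})$ for some $C$. This tends to zero because $d\ge2$. The second monodromy equals
$$
\exp\Bigl(-\oint_\Gamma\tilde A_\cg\,dx\Bigr)=1+O(\zeta^{-1}).
$$
The function $g$ is single-valued and tends to $1$. Therefore the monodromy $\Pi(x,\zeta)$ of $\Lc$ along $\Gamma$, taken at a variable base point $x$ near the initial point of $\Gamma$, tends to $1$ as $\zeta\to\infty$.

The function $\Pi$ is holomorphic in $\zeta\ne0$. It is conjugate to the monodromy of operator \eqref{oper}, which is entire in $\lambda$, so its characteristic polynomial is bounded near $\zeta=0$. By Liouville's theorem this polynomial is constant. Hence $\Pi$ is unipotent.

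Thus $Y=\ln\Pi$ takes nilpotent values in $\g$, is holomorphic at $\zeta=\infty$, and satisfies $\partial_xY+[A,Y]=0$. Suppose that $Y\ne0$, and let $Y_j(x)\zeta^{-j}$ be the leading term of its expansion at $\zeta=\infty$. Then $Y_j$ is nilpotent, and the equation gives $[\Lambda,Y_j]=0$. This is impossible because $\cg$ contains no nonzero nilpotent elements. So $\Pi=1$.
\end{proof}

\subsection{Orders of poles}
Call a value of $t$ \textit{ordinary} if near this value the poles of $u(\,\cdot\,,t)$ are distinct holomorphic functions of $t$, and the orders of all components $u_i$ at these poles are constant. The values that are not ordinary form a discrete set.

\begin{prop}\label{fuchs}
At an ordinary value of $t$, every pole of $u_i$ has order at most $i+1$.
\end{prop}
\begin{proof}
Let $z(t)$ be a pole, and $s=x-z(t)$. Let $\kappa$ be the least number such that $u_i=O(s^{-\kappa(i+1)})$ for all $i$, and suppose that $\kappa>1$. Set
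$$
c=\sum_i\lim_{s\to+0}s^{\kappa(i+1)}u_i.
$$
This is a nonzero element of $\vg$. Let $A_c(\zeta)$ and $M_c(\zeta)$ be the values of $A$ and $M$ on the constant potential $c$.

We have $\partial_x^pu_i=O(s^{-\kappa(i+1)-p})$ and $\partial_tu_i=O(s^{-\kappa(i+1)-1})$. Since $\kappa>1$, a homogeneous differential polynomial $f$ of weight $j$ satisfies
\begin{equation}\label{lead}
f[u]=f[c]\,s^{-\kappa j}+o(s^{-\kappa j}),\qquad s\to+0.
\end{equation}
Replace $\zeta$ by $\zeta s^{-\kappa}$ in identity \eqref{zc}, after taking the derivatives. The first two terms become $O(s^{-\kappa-1})$ and $O(s^{-\kappa d-1})$, while the commutator becomes $s^{-\kappa(d+1)}\bigl([A_c,M_c]+o(1)\bigr)$. Hence
\begin{equation}\label{comm}
[A_c,M_c]=0.
\end{equation}

Let $I$ be an invariant polynomial on $\g$, homogeneous of degree $p$, and write $I(M)=\sum_{j\ge0}f_j[u]\,\zeta^{dp-j}$. Then $f_j$ has weight $j$. By \eqref{zc} and the invariance of $I$,
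$$
\partial_xI(M)=dI_M(\partial_tA),
$$
where $dI_M$ is the differential of $I$ at $M$. The coefficient of $\zeta^{d(p-1)-j'}$ in $dI_M$ is $O(s^{-\kappa j'})$, and the coefficient of $\zeta^{-i}$ in $\partial_tA$ is $O(s^{-\kappa(i+1)-1})$. Collecting the terms with $j'+i=j-d$, we get
$$
\partial_xf_j[u]=O\bigl(s^{-\kappa(j-d+1)-1}\bigr).
$$
If $j\ge1$ and $f_j[c]\ne0$, then by \eqref{lead} the meromorphic function $\partial_xf_j[u]$ has a pole of order exactly $\kappa j+1$. This contradicts the last estimate since $d\ge2$. Therefore $I(M_c)=I(\zeta^dX)$ for all invariant polynomials $I$.

Since $X$ is regular semisimple, it follows that $\zeta^{-d}M_c=gXg^{-1}$ for all $\zeta\ne0$, including $\zeta=\infty$. Here $g\in G$ can be chosen locally holomorphic in $\zeta$, with $g(\infty)=1$. The centralizer of $X$ in $G$ is the torus with Lie algebra $\cg$. So by \eqref{comm}, the function $a(\zeta)=g^{-1}A_cg$ takes values in $\cg$ and does not depend on the choice of $g$. It is holomorphic on $\C\setminus\{0\}$.

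Near infinity, $a=\zeta\Lambda+[\zeta\Lambda,\ln g]+O(\zeta^{-1})$, and projecting to $\cg$ gives $a=\zeta\Lambda+O(\zeta^{-1})$. On the other hand, $a(\zeta)$ is conjugate to $F+\lambda F_0+c$ with $\lambda^{a_0}=\zeta^h$. So the values of the roots on $a(\zeta)$ are bounded near $\zeta=0$. By Liouville's theorem, $a=\zeta\Lambda$.

Letting $\zeta\to0$, we conclude that $F+c$ is nilpotent. By Kostant's theorem \cite{Ko}, the only nilpotent element of $F+\vg\subset\kg$ is $F$. Thus $c=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{lax}}
Let $t$ be ordinary and $\lambda\ne0$. Let $z$ be a pole of $u(\,\cdot\,,t)$, and $s=x-z$. Take $H\in\hg$ such that $[H,E_i]=E_i$ for $i\ge1$. Then $[H,F_0]=(h/a_0-1)F_0$, and conjugation by $\exp(H\ln s)$ transforms operator \eqref{oper} with $b=u$ into
$$
\partial+\frac{F-H}s+\lambda s^{h/a_0-1}F_0+\sum_is^iu_i.
$$
By Proposition \ref{fuchs}, the coefficients of this operator are $O(1/s)$. So the solutions of $\nabla\psi=0$ grow at most like a power of $1/|s|$. They are single-valued by Proposition \ref{single}, hence meromorphic.

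Lemma \ref{limit} with the parameter $t$ extends this conclusion to all values of $t$. The same lemma with the parameter $\lambda$ extends it to $\lambda=0$. This completes the proof.

\end{document}
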